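\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}

\newcommand{\bids}{\mathbf{b}}
\newcommand{\bidsmi}{\mathbf{b}_{-i}}
\newcommand{\cids}{\mathbf{c}}
\newcommand{\vals}{\mathbf{v}}
\newcommand{\dists}{\mathbf{D}}
\newcommand{\E}{\mathbf{E}}

\title{A Simple Welfare Analysis for Leaderless Transaction Fee Mechanisms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the theorem of Garimidi, Heimbach, and
Roughgarden that the first-price auction with equal sharing (FPA-EQ)
obtains a $1-\tfrac1e$ fraction of the optimal expected welfare in
every inclusion-rule-respecting equilibrium.
\begin{itemize}
\item The proof raises every bid to at least a $t$ fraction of the
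  bidder's valuation and differentiates the revenue in~$t$. At
  equilibrium, the expected derivative is at most the users' total
  expected utility divided by $1-t$. Integrating gives the theorem.
\item The only combinatorial step is a swap along one alternating
  path. Critical bids, revenue covering, the greedy algorithm, and
  smoothness extension theorems are not needed.
\item The theorem is proved in full, with correlated valuations,
  asymmetric block producers, mixed strategies, overbidding, and
  arbitrary tie-breaking all allowed.
\end{itemize}
\end{abstract}

\section{Introduction}\label{s:intro}

\subsection{Transaction Fee Mechanisms}

Space in a blockchain is scarce, and a {\em transaction fee mechanism
(TFM)} is the auction that rations it. The most familiar design is the
first-price auction, which charges each included transaction its bid.
Users of this auction bid below their valuations, and by different
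amounts, so a valuable transaction can lose its place to a less
valuable one. A welfare guarantee bounds the resulting loss.

\subsection{Leaderless Blockchain Protocols}

In a leaderless protocol, several block producers propose blocks at
once, possibly from different pools of transactions. Garimidi,
Heimbach, and Roughgarden~\cite{GHR25} modeled this situation as a
two-stage game and proposed the {\em FPA-EQ} mechanism, a first-price
auction whose proceeds are divided evenly among the producers. Their
main theorem says that, when the producers settle on the intended
equilibrium, the expected welfare is at least $1-\tfrac1e$ times the
optimum.

Their proof reduces the game to a matroid auction. It then uses the
optimality of the greedy algorithm to establish {\em revenue
covering}: the critical bids (the lowest winning bids) of the members
of any feasible set add up to at most the revenue. A randomized
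deviation relates each user's utility to its critical bid. These two
estimates combine into a smoothness inequality, which an extension
theorem turns into a bound for equilibria.

\subsection{Our Contributions}

We replace this chain of results by a calculation with a function of
one variable. Given valuations~$\vals$ and equilibrium bids~$\bids$,
let $f(t)$ be the revenue that would be collected if every user~$i$
bid $\max\{b_i,tv_i\}$. Then $f(0)$ is the actual revenue, while
$f(t)$ is at least $t$ times the optimal welfare. So it is enough to
show that $f$ grows slowly, and there are two steps:
\begin{itemize}
\item The slope $f'(t)$ is the total valuation of the winners whose
  bids are rising. Each of them would also win by bidding $tv_i$
  against the original, lower bids (Lemma~\ref{l:sub}).
\item Such a user would earn $(1-t)v_i$ from this deviation. Hence
  $(1-t)\,\E[f'(t)]$ is at most the users' total expected utility at
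  equilibrium, and we integrate (Theorem~\ref{t:main}).
\end{itemize}
The proof, in Section~\ref{ss:proof}, takes about a page and relies on
no result from auction theory or matroid theory.
Appendix~\ref{app:more}, which the main theorem does not depend on,
recovers two further results of~\cite{GHR25} with the same tools.

\subsection{Related Work}\label{ss:rw}

\paragraph{Welfare of winner-pays-bid auctions.}
The bound $1-\tfrac1e$ for a single item is due to Syrgkanis and
Tardos~\cite{ST13}. The factor $1/(1-t)$ in our integral is, up to
scaling, the density of their randomized deviation. Lucier and Paes
Leme~\cite{LP11} observed that deviations depending only on a bidder's
own valuation give bounds for correlated priors; see also~\cite{RST17}.
We use both ideas.

Apart from~\cite{GHR25}, the closest work is that of Hartline, Hoy,
and Taggart~\cite{HHT14,HHT23}, who introduced revenue covering and
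later renamed it competitive efficiency. Their later paper allows
correlated valuations and treats matching markets through the greedy
algorithm, so it also yields the bound once the producers' behavior is
fixed. This is the simplest earlier route that we know of, and it is
the one followed in Hartline's recent survey~\cite{H26}. Related
analyses appear in~\cite{LB10,DK15,LS15}. Babaioff et
al.~\cite{BLNP14} study mechanisms that maximize declared welfare
under gross substitutes, also by way of smoothness.

\paragraph{Substitutes and continuous arguments.}
Lemma~\ref{l:sub} is a form of the classical fact that agents on the
same side of an assignment problem are substitutes~\cite{S62,KC82}.
The swap that proves it is a case of symmetric exchange in
matroids~\cite{B69}. Differentiating an optimal value is the envelope
argument (see~\cite{MS02}), and obtaining $1-\tfrac1e$ from a
differential inequality recalls the continuous greedy
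algorithm~\cite{V08}. Our contribution is the observation that, along
the path $\max\{b_i,tv_i\}$, the substitutes property alone gives the
welfare bound. We are not aware of an earlier proof of this kind.

\paragraph{TFMs with multiple proposers.}
Later work on concurrent proposers has studied how to charge for
duplicated transactions~\cite{MB26} and how censorship resistance
relates to throughput~\cite{SKWE26}. We stay within the model
of~\cite{GHR25}.

\section{The Model}\label{s:model}

This section recalls the model of~\cite{GHR25}, specialized to FPA-EQ.

\subsection{The Players}

A {\em game structure} consists of users $I=\{1,\ldots,n\}$, block
producers (BPs) $J=\{1,\ldots,m\}$, a block size~$k$, and a set
$S_j\subseteq I$ for each BP~$j$. User~$i$ owns one transaction and
has a private valuation $v_i\ge0$ for its confirmation. The
vector~$\vals$ has an arbitrary joint distribution~$\dists$. A block
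of BP~$j$ holds at most $k$ transactions, each of which either comes
from~$S_j$ or is a {\em shill} created by~$j$.

Give each BP~$j$ a total of $k$ {\em slots}, each open to the users
in~$S_j$. A set of users is {\em feasible} if its members can be
matched to distinct slots open to them. These are exactly the sets of
users that the BPs can jointly include. For a nonnegative
vector~$\bids$, let
\[
R(\bids)=\max_{A\text{ feasible}}\ \sum_{i\in A}b_i ,
\]
and call a feasible set that attains the maximum {\em optimal
for~$\bids$}. The {\em welfare} of an outcome is the sum of the
confirmed users' valuations, so the optimal welfare is $R(\vals)$.

\subsection{The Game}

First, the users simultaneously submit bids $b_i\ge0$, each knowing
only its own valuation. The BPs then see~$\bids$ and simultaneously
choose blocks. FPA-EQ confirms each transaction that appears in some
block, charges it its bid once, and gives each BP a $1/m$ share of the
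payment. A user's utility is $v_i-b_i$ if it is confirmed and~$0$
otherwise. A BP's payoff is its share of the fees of transactions that
it did not create, less the fees of its own shills. Strategies may be
randomized, and are measurable as usual.

The mechanism's {\em inclusion rule} asks the BPs to include a set
that is optimal for~$\bids$, and no shills. Two profiles of blocks are
{\em equivalent} if they confirm the same multiset of positive bids. A
subgame perfect equilibrium (SPE) is {\em inclusion-rule-respecting
(IRR)} if, at every bid vector, the blocks chosen are equivalent to
the recommended ones.

We use two properties of an IRR SPE:
\begin{itemize}
\item[(P1)] No user can raise its expected utility by switching to
  another map from valuations to bids.
\item[(P2)] At every bid vector~$\bids$, with probability~$1$, the
  confirmed users form a set that is optimal for~$\bids$. In
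  particular, they pay $R(\bids)$ in total.
\end{itemize}
Property (P1) is part of the definition of equilibrium. For (P2), note
that no BP includes a shill with a positive bid, as dropping it would
save the fee and leave the rest of that BP's payoff unchanged. The
positive confirmed bids therefore all belong to users, and by the IRR
condition they sum to $R(\bids)$.

\section{FPA-EQ: A Short Proof of Near-Optimality}\label{s:main}

\subsection{What Must a Proof Use?}

Some property of the feasible sets is needed, as a standard example
shows. Suppose that the feasible sets were $\{1\}$, $\{2\}$, and the
subsets of $\{3,\ldots,n\}$, with all valuations equal to~$1$. There
would be an equilibrium in which users $1$ and~$2$ bid~$1$ and the
rest bid~$0$, with welfare $1$ instead of $n-2$. For large~$n$ the
losers could win cheaply by raising their bids together, but none of
them can do so alone. We show that this cannot happen with blocks, and
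that no other property of the feasible sets is required.

\subsection{The Welfare Guarantee}\label{ss:proof}

\begin{theorem}[Welfare Guarantee for FPA-EQ {\cite[Theorem~3.4]{GHR25}}]
\label{t:main}
Fix any game structure and any distribution~$\dists$. In each IRR SPE
of FPA-EQ, the expected welfare is at least
$(1-\tfrac1e)\,\E[R(\vals)]$.
\end{theorem}

We first show that a user who wins when everyone raises their bids can
also win alone. We then raise all the bids continuously.

\paragraph{Winning together and winning alone.}
Write $A+i$ for $A\cup\{i\}$ and $A-i$ for $A\setminus\{i\}$.

\begin{lemma}[Users Are Substitutes]\label{l:sub}
Let $\cids\ge\bids\ge\mathbf{0}$ coordinatewise, and let user~$i$
belong to a set~$C$ that is optimal for~$\cids$. If $z>c_i$, then $i$
belongs to every set that is optimal for $(z,\bidsmi)$.
\end{lemma}

\begin{proof}
Suppose that $A$ is optimal for $(z,\bidsmi)$ and $i\notin A$. Take
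matchings $M_A$ and $M_C$ of $A$ and $C$ to slots. Starting from~$i$,
follow edges of $M_C$ and $M_A$ alternately for as long as possible.
This walk is a path, because each vertex has at most one edge in each
matching and $i$ has none in~$M_A$. It ends either at a slot or at a
user $\ell\in A\setminus C$. Swapping the two matchings along the path
shows, in these two cases respectively, that
\begin{equation}\label{eq:swap}
A+i \text{ is feasible,}\qquad\text{or}\qquad
A+i-\ell \text{ and } C-i+\ell \text{ are both feasible.}
\end{equation}
The first case contradicts the optimality of~$A$, since $z>0$. In the
second, the optimality of~$A$ gives $z\le b_\ell$ and that of~$C$
gives $c_\ell\le c_i$. Then $z\le b_\ell\le c_\ell\le c_i$, again a
contradiction.
\end{proof}

\paragraph{Raising the bids.}
Fix an IRR SPE, and let $x_i(\bids)$ be the probability that the BPs
confirm user~$i$ when the bids are~$\bids$.

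\begin{proof}[Proof of Theorem~\ref{t:main}]
Let $\vals$ and $\bids$ be the random valuations and equilibrium bids,
and let $U$ be the sum of the users' expected utilities. By (P2), the
expected welfare is $\E[R(\bids)]+U$.\footnote{If the expected welfare
is infinite, there is nothing to prove. Otherwise both terms are
finite, because each user can secure nonnegative utility by
bidding~$0$.} For each realization of $(\vals,\bids)$ and
$t\in[0,1)$, put
\[
c_i(t)=\max\{b_i,\,tv_i\}\qquad\text{and}\qquad f(t)=R(\cids(t)).
\]

The function $f$ is the maximum of finitely many continuous piecewise
linear functions, one for each feasible set. So finitely many points
cut $(0,1)$ into open intervals on each of which a single set~$C$ is
optimal for $\cids(t)$, and each $c_i(t)$ is either constant or
{\em rising}, meaning that $c_i(t)=tv_i$ with $v_i>0$. On such an
interval, $f'(t)$ is the sum of $v_i$ over the rising members of~$C$.
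Choose $s<t$ in the same interval. Each rising $i\in C$ has
$tv_i>c_i(s)$, so Lemma~\ref{l:sub} (with $\cids=\cids(s)$) and (P2)
give $x_i(tv_i,\bidsmi)=1$. Thus, for all but finitely many~$t$,
\begin{equation}\label{eq:slope}
f'(t)\ \le\ \sum_{i\in I}v_i\,x_i(tv_i,\bidsmi).
\end{equation}

For any fixed $t\in[0,1)$, user~$i$ could switch to the strategy
$v_i\mapsto tv_i$, earning $(1-t)v_i$ whenever it is confirmed.
Summing (P1) over the users gives
\begin{equation}\label{eq:dev}
\E\Big[\sum_{i\in I}v_i\,x_i(tv_i,\bidsmi)\Big]\ \le\ \frac{U}{1-t}.
\end{equation}

Now let $\lambda=1-\tfrac1e$. We have $f(0)=R(\bids)$, and
$f(\lambda)\ge\lambda R(\vals)$ because
$\cids(\lambda)\ge\lambda\vals$. Integrate~\eqref{eq:slope} over
$[0,\lambda]$ and take expectations. The right-hand side is
nonnegative, so the integral and the expectation commute,
and~\eqref{eq:dev} yields
\[
\lambda\,\E[R(\vals)]\ \le\ \E[f(\lambda)]
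\ \le\ \E[R(\bids)]+\int_0^{\lambda}\frac{U}{1-t}\,dt
\ =\ \E[R(\bids)]+U. \qedhere
\]
\end{proof}

\paragraph{Comparison with earlier proofs.}
Two ingredients are shared with the proofs in~\cite{GHR25,HHT23}. One
is the integral of $1/(1-t)$. The other is an alternating path, which
on the earlier route shows that the feasible sets form a matroid. That
route must then go on to the optimality of the greedy algorithm, and
from there to revenue covering, which compares the critical bids of a
whole welfare-maximizing set with the bids of the actual winners.
Neither step has a counterpart here. Lemma~\ref{l:sub} concerns a
single user, the sum over users comes from the derivative, and the
optimal welfare enters only through the monotonicity of~$R$.

\paragraph{Tightness.}
The constant cannot be improved, by an example of
Syrgkanis~\cite{S14} adapted in~\cite[Proposition~3.12]{GHR25}. There
is one slot. User~$1$ has valuation~$1$, bids~$0$, and wins ties. Two
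other users bid their common valuation~$y$, where
$\Pr[y\le t]=1/(e(1-t))$ for $t\in[0,\lambda]$. In our notation,
$f(t)=\max\{y,t\}$ and $U=1/e$. Hence $\E[f'(t)]=U/(1-t)$ on
$(0,\lambda)$ and $f(\lambda)=\lambda R(\vals)$, so the last display
of the proof holds with equality throughout.

\appendix

\section{Supplementary Material for Section~\ref{s:main}}\label{app:more}

The path argument in Lemma~\ref{l:sub} shows that, for any feasible
sets $A,C$ and any $i\in C\setminus A$, the
alternative~\eqref{eq:swap} holds, with $\ell\in A\setminus C$ in its
second case. This observation gives two more results of~\cite{GHR25}.

\subsection{General Matroids}

\begin{prop}[Matroid Auctions {\cite[Theorem~3.7]{GHR25}}]
Suppose that an auction selects an independent set of a matroid with
the largest total bid and charges the winners their bids. Under any
valuation distribution, each Bayes-Nash equilibrium obtains at least a
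$1-\tfrac1e$ fraction of the optimal expected welfare.
\end{prop}

\begin{proof}
Call the independent sets feasible. Properties (P1) and (P2) hold by
assumption, and slots were used only to derive~\eqref{eq:swap}, so it
suffices to check~\eqref{eq:swap}. If $A+i$ is dependent, it contains
a unique circuit~$K$, and $i\in K$. Since $K-i$ spans~$i$ and $C-i$
does not, some $\ell\in K-i$ lies outside the span of $C-i$. Then
$\ell\in A\setminus C$, and both $A+i-\ell$ and $C-i+\ell$ are
independent.
\end{proof}

\subsection{Incentives of the Block Producers}

The restriction to IRR equilibria is motivated in~\cite{GHR25} by the
following property, called strong block producer
incentive-compatibility (strong BPIC).

\begin{prop}[Strong BPIC {\cite[Proposition~3.3]{GHR25}}]
At every bid vector~$\bids$, the blocks recommended by FPA-EQ form a
Nash equilibrium among the BPs. Any other profile of blocks that forms
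a Nash equilibrium is equivalent to the recommended one or Pareto
dominated by it.
\end{prop}

\begin{proof}
Let $C$ be the recommended set of users. It pays each BP $R(\bids)/m$,
and no unilateral deviation pays more. Any other equilibrium has no
shill with a positive bid, so it pays each BP
$\frac1m\sum_{i\in A}b_i$, where $A$ is its set of confirmed users. It
is therefore Pareto dominated unless $A$ is optimal for~$\bids$.

Suppose that $A$ is optimal and some $i\in C\setminus A$ has $b_i>0$.
Then $A+i$ is infeasible, so the second case of~\eqref{eq:swap} holds,
and the optimality of $A$ and~$C$ forces $b_\ell=b_i$. Replacing $A$
by $A+i-\ell$ preserves its multiset of bids and enlarges $A\cap C$.
After finitely many such steps, $A$ contains every member of~$C$ with
a positive bid. It contains no other user with a positive bid, because
the two sets have the same total. The two profiles are thus
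equivalent.
\end{proof}

\end{document}
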